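\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\fam}{\boldsymbol\phi}
\newcommand{\GHZ}{\textit{GHZ}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Entanglement Does Not Average Out\\[1ex]
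{\Large The Asymptotic Classification of Generic Multipartite States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the classification of pure entangled states when the parties may act on many copies at once and make a vanishing error. For two parties, the limit removes every distinction between states except the entropy of entanglement. Bennett, Popescu, Rohrlich, Smolin and Thapliyal proposed the same limit as a way to simplify multipartite entanglement.

We prove that for almost all states it simplifies nothing. Fix any number $k\geq3$ of systems, of any finite dimensions $\geq2$. Almost every state $\psi$ is then asymptotically interconvertible with another state of those systems only if the two are related by local unitaries. More generally, any asymptotic conversion of $\psi$ into a collection of such states must lose local entropy, unless it returns only $\psi$ itself, up to local unitaries, and product states.

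The proof has two parts. First, we derive an infinite family of conservation laws from tree-shaped string diagrams built out of a state and its conjugate. Second, we show that the conserved quantities determine a generic state, by passing to the Zariski closure of a monoid of correlation operators.
\end{abstract}

\section{Introduction}

A classification of entangled states begins with a choice of when two states count as the same. Chapter 8 of Kissinger's thesis~\cite{Kissinger} reviews the two standard choices for a single copy. Interconvertibility by local operations and classical communication (LOCC) coincides with equivalence under local unitaries (LU)~\cite{BPRST}, and leaves a number of parameters exponential in the number of systems. Stochastic LOCC leaves just two kinds of genuine three-qubit entanglement, GHZ and W~\cite{DVC}. Kissinger goes on to show that these two states, together with single-qubit states, generate every multi-qubit state by composition of string diagrams.

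Such compositions use post-selection, so they do not record how much entanglement is spent. The quantitative version of the search for building blocks is due to Bennett, Popescu, Rohrlich, Smolin and Thapliyal~\cite{BPRST}. It identifies two states when many copies of one can be converted into copies of the other and back, with vanishing error and a vanishing fraction of the copies lost. For two parties, all entangled pure states become equivalent~\cite{BBPS}. The question is how much of this simplification survives for three or more parties.

Several particular cases are understood. GHZ states are not equivalent to Bell pairs~\cite{LPSW}. Some states can be built reversibly from GHZ states and Bell pairs~\cite{VDC}, but there are counterexamples for four parties~\cite{WZ} and for three~\cite{AVC}. Recent converse bounds determine GHZ distillation rates for networks of Bell pairs~\cite{SE,IRT}. Vrana~\cite{Vrana} proved that all conversion rates are determined by the additive, asymptotically continuous entanglement measures, although his theorem does not say what these measures are. For a single copy of a generic state of sufficiently many equal systems, Sauerwein et al.~\cite{SWGK} ruled out exact deterministic transformations to inequivalent fully entangled states. Their argument uses the absence of local symmetries, which fails for tensor powers. To our knowledge, the asymptotic equivalence class of a typical state has not been determined, even for three qubits.

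Our main result determines it among states of the same systems, for every number of parties and all local dimensions.

\begin{theorem*}
Let $\HH=\HH_1\otimes\cdots\otimes\HH_k$, with $k\geq3$ and $2\leq\dim\HH_i<\infty$. For almost every state $\psi\in\HH$, the following holds. Suppose $\psi$ can be converted reversibly, by asymptotic LOCC, into states $\phi_1,\ldots,\phi_l\in\HH$ at rates $r_1,\ldots,r_l>0$. Then every $\phi_j$ is either a product state or LU-equivalent to $\psi$, and the rates of the latter sum to $1$.
\end{theorem*}

The states $\phi_j$ are arbitrary. They may include GHZ states, W states and Bell pairs. The theorem also allows a sublinear amount of quantum communication, and it needs only a one-way conversion that conserves the sum of the local entropies. Thus, away from a null set, the asymptotic classification is exactly as fine as the single-copy one. For three parties, we give an explicit open, dense set of states for which the conclusion holds.

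In section~\ref{sec:conv}, we replace protocols by a single number, the largest overlap between two states under local contractions. If a conversion loses no entropy, this overlap decays more slowly than any exponential, however many rounds the protocol uses.

In section~\ref{sec:laws}, we show that this property survives two operations on states: gluing a state to its mirror image, and evolving it by an imaginary power of one of its marginals. We use them to build long chains out of copies of $\psi$ and $\overline\psi$. The mutual information between the ends of every chain is conserved.

The correlations along a chain are given by a word in a few linear operators. In section~\ref{sec:regular}, we show that for almost every state these operators generate the largest possible Lie algebra. In section~\ref{sec:three}, this lets us extend the conservation laws from chains to perturbations of a product state in an arbitrary local direction. Entropy is singular where positivity fails, so we can read off the positive cone of a subsystem, then its algebra of observables, and finally the state. Section~\ref{sec:many} passes from three parties to any number.

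Several of the tools have earlier sources. Gluing to a mirror image is the canonical purification used for reflected entropy~\cite{DF}. It plays the role of the conditionally independent copy of classical information theory~\cite{ZY}, where an analogous asymptotic equivalence has been studied~\cite{MP}. The links of our chains are Petz recovery maps~\cite{Petz}, and our use of complex interpolation is in the spirit of~\cite{Wilde}. Correlation operators like ours underlie quantum maximal correlation and hypercontractivity, which constrain transformations \emph{without} communication~\cite{Beigi,DB}. The use of modular Hamiltonians to tell a state from its conjugate appears in~\cite{KSKA}. Comparing two representations through the Zariski closure of their graph is familiar from length-spectrum rigidity~\cite{DK}.

\section{Asymptotic Conversions}\label{sec:conv}

\begin{notation}
All Hilbert spaces are finite-dimensional. A \emph{state} is a unit vector in a tensor product with one factor for each party, and ``almost every'' refers to the uniform measure. For a set $K$ of parties, $\rho_K$ and $\sigma_K$ denote the marginals of $\psi$ and $\phi$, or of $\Psi$ and $\Phi$. Powers and logarithms of positive operators are taken on their supports. We write $S(\rho)=-\Tr\rho\log\rho$, with natural logarithms, and $\|\cdot\|_p$ for the Schatten norms. An operator $Z$ on $\HH$ is also a vector $\ket Z\in\HH\otimes\overline\HH$, with $(X\otimes\overline Y)\ket Z=\ket{XZY^\dagger}$.
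\end{notation}

An \emph{LOCC protocol} is a finite rooted tree of local measurements. At each internal node, one party applies operators $M_x$ with $\sum_xM_x^\dagger M_x=1$ and announces $x$. These operators may change the dimension, which accounts for adding and discarding ancillas. A pure input yields pure outputs $\chi_y$ with probabilities $p_y$. The \emph{fidelity} with a target $\Phi$ is $\sum_yp_y|\langle\Phi|\chi_y\rangle|^2$.

\begin{definition}
A \emph{family} $\fam=(\phi_j,r_j)_{j=1}^l$ is a list of $k$-partite states with rates $r_j>0$. A single state is regarded as a family with rate $1$. Let $\fam^{(n)}=\bigotimes_j\phi_j^{\otimes\lfloor r_jn\rfloor}$. We write $\boldsymbol\psi\to\fam$ if there are LOCC protocols taking $\boldsymbol\psi^{(n)}\otimes\GHZ^{\otimes o(n)}$ to $\fam^{(n)}$ with fidelity tending to $1$. The conversion is \emph{reversible} if also $\fam\to\boldsymbol\psi$.
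\end{definition}

The extra $k$-party GHZ states are equivalent to $o(n)$ qubits of quantum communication. Let $E(\psi)=\sum_{i=1}^kS(\rho_i)$ be the total local entropy, and put $E(\fam)=\sum_jr_jE(\phi_j)$. Each local entropy is non-increasing on average under LOCC. By Fannes' inequality, $\boldsymbol\psi\to\fam$ therefore implies $E(\boldsymbol\psi)\geq E(\fam)$.

\begin{definition}
A conversion $\psi\to\fam$ is \emph{lossless} if $E(\psi)=E(\fam)$.
\end{definition}

Every reversible conversion is lossless.

\begin{examples}\label{ex:nec}
Some reversible conversions:
\begin{itemize}
\item A bipartite state converts into Bell pairs at rate $S(\rho_1)/\log2$~\cite{BBPS}.
\item A state $\sum_a\sqrt{\lambda_a}\ket{a\cdots a}$ converts into GHZ states at the same rate~\cite{BPRST}.
\item Every $\psi$ converts into $\psi\otimes\psi$ at rate $1/2$.
\end{itemize}
These explain why the main theorem needs three parties, excludes a null set, and bounds the dimensions of the targets.
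\end{examples}

\subsection{The Local Overlap}

\begin{definition}
The \emph{local overlap} of two $k$-partite states is
\[ f(\Psi,\Phi)=\max\,|\bra\Phi M_1\otimes\cdots\otimes M_k\ket\Psi|, \]
where each $M_i$ is a contraction from the $i$-th space of $\Psi$ to that of $\Phi$. A state $\psi$ is \emph{linked} to a family $\fam$ if $\limsup_nf(\psi^{\otimes n},\fam^{(n)})^{1/n}=1$.
\end{definition}

The local overlap is symmetric and lies in $(0,1]$. It is unchanged by local isometries on either state, and it cannot decrease when several parties are merged into one.

\begin{proposition}\label{prop:loss}
Suppose an LOCC protocol takes $\Psi$ to outputs $(p_y,\chi_y)$ having fidelity $F$ with $\Phi$. Then
\[ F\log\frac1{f(\Psi,\Phi)}\leq\log2+\frac12\Big(E(\Psi)-\sum_yp_yE(\chi_y)\Big). \]
\end{proposition}

\begin{proof}
Put $f=f(\Psi,\Phi)$. For any $k$-partite vector $\xi$, let $\nu(\xi)=\max|\bra\Psi M\ket\xi|$ over products $M$ of local contractions. This is a seminorm, with $\nu(\xi)\leq\|\xi\|$ and $\nu(\Phi)=f$. Also $\nu(L\xi)\leq\|L\|_\infty\nu(\xi)$ when $L$ acts on one party.

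Omit outcomes of probability zero. To each node, with state $\chi$, we assign an entire vector-valued function $\Gamma$, bounded on $0\leq\Re z\leq1$, such that for real $t$,
\begin{equation}\label{eq:curve}
\Gamma(0)=\chi,\qquad\|\Gamma(it)\|\leq1,\qquad\nu(\Gamma(1+it))\leq1.
\end{equation}
At a leaf, write $\chi=a\Phi+\eta$ with $\eta\perp\Phi$, and let $\Gamma(z)=2^{-z}(af^{-z}\Phi+\eta)$. Then (\ref{eq:curve}) holds, and $\langle\chi|\Gamma'(0)\rangle=-\log2+|a|^2\log(1/f)$.

At an internal node, let $\rho$ be the marginal of the measuring party. Its outcomes have probabilities $q_x$, states $\chi_x=M_x\chi/\sqrt{q_x}$ and marginals $\rho_x=M_x\rho M_x^\dagger/q_x$. Define
\[ \Gamma(z)=\sum_x\sqrt{q_x}\,\rho^{z/2}M_x^\dagger\rho_x^{-z/2}\,\Gamma_x(z). \]
Then $\Gamma(0)=\chi$. The bound on the imaginary axis holds because $(\xi_x)_x\mapsto\sum_xM_x^\dagger\xi_x$ is a contraction. On $\Re z=1$, the operator multiplying $\Gamma_x$ has norm $q_x$, since $\|\rho^{1/2}M_x^\dagger\rho_x^{-1/2}\|_\infty^2=q_x$. This proves (\ref{eq:curve}). Differentiating gives
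\[ \langle\chi|\Gamma'(0)\rangle=-\frac12\Big(S(\rho)-\sum_xq_xS(\rho_x)\Big)+\sum_xq_x\langle\chi_x|\Gamma_x'(0)\rangle. \]
By concavity of entropy for the other parties, the bracket is at most $E(\chi)-\sum_xq_xE(\chi_x)$.

At the root, put $h(z)=\langle\Psi|\Gamma(z)\rangle$. Summing over the tree,
\[ h'(0)\geq-\log2+F\log\frac1f-\frac12\Big(E(\Psi)-\sum_yp_yE(\chi_y)\Big). \]
By (\ref{eq:curve}) and the three-lines theorem, $|h|\leq1$ on the strip. Since $h(0)=1$, we have $h'(0)\leq0$.
\end{proof}

\begin{corollary}\label{cor:linked}
If $\psi\to\fam$ is lossless, then $\psi$ is linked to $\fam$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:loss} to $\Psi=\psi^{\otimes n}\otimes\GHZ^{\otimes m}$ and $\Phi=\fam^{(n)}$, where $m=o(n)$. By Fannes' inequality, the right-hand side is $o(n)$. Expanding the GHZ states into $2^m$ product vectors gives $f(\Psi,\Phi)\leq2^{m/2}f(\psi^{\otimes n},\Phi)$.
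\end{proof}

\section{Conservation Laws from String Diagrams}\label{sec:laws}

Linked states have equal entropies across every cut. We shall obtain many more conservation laws by applying this fact to states built from the given ones.

\begin{lemma}\label{lem:entropy}
If $\psi$ is linked to $\fam$, then $S(\rho_K)=\sum_jr_jS(\sigma^j_K)$ for every set $K$ of parties.
\end{lemma}

\begin{proof}
Regard states as matrices across the cut defined by $K$. For $|s|<1/2$, let $g_\rho(s)=\log\|\sqrt\rho\|_q$, where $1/q=1/2+s$. This is additive under tensor products, with $g_\rho(0)=0$ and $g_\rho'(0)=S(\rho)$. H\"older's inequality gives $\log f(\Psi,\Phi)\leq g_{\rho_K}(s)+g_{\sigma_K}(-s)$ for any $\Psi,\Phi$. Applying this to $\psi^{\otimes n}$ and $\fam^{(n)}$ yields
\[ g_{\rho_K}(s)+\sum_jr_j\,g_{\sigma_K^j}(-s)\geq0. \]
The left-hand side vanishes at $s=0$, so its derivative vanishes there.
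\end{proof}

\subsection{Reflections and Flows}

\begin{definition}
Let $K$ consist of all parties but one. The \emph{reflection} of $\Psi$ in the omitted party is $\ket{\sqrt{\rho_K}}$. It has $2|K|$ parties: those of $K$ and their mirror images.
\end{definition}

\begin{lemma}\label{lem:reflect}
$f(\ket{\sqrt{\rho_K}},\ket{\sqrt{\sigma_K}})\geq f(\Psi,\Phi)^2$.
\end{lemma}

\begin{proof}
Take optimal contractions for $f(\Psi,\Phi)$, and let $M$ be the product of those on $K$. Dropping subscripts, H\"older's inequality gives
\[ f(\Psi,\Phi)\leq\|\sigma^{1/2}M\rho^{1/2}\|_1\leq\|\sigma^{1/4}M\rho^{1/4}\|_2. \]
The square of the last term is $\Tr(\sqrt\sigma M\sqrt\rho M^\dagger)=\bra{\sqrt\sigma}M\otimes\overline M\ket{\sqrt\rho}$.
\end{proof}

The second operation is the \emph{flow} $\psi\mapsto\rho_K^{it}\psi$. It is generally non-local.

\begin{lemma}\label{lem:flow}
If $\psi$ is linked to $(\phi_j,r_j)_j$ and $K$ is any set of parties, then for almost every real $t$, the state $\rho_K^{it}\psi$ is linked to $((\sigma_K^j)^{it}\phi_j,r_j)_j$.
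\end{lemma}

\begin{proof}
For any $\Psi,\Phi$ and an optimal product $M$ of contractions, consider the entire function
\[ h(z)=\bra\Phi\sigma_K^{-z}M\rho_K^{z}\ket\Psi. \]
H\"older's inequality, with reciprocal exponents $1/2\pm\Re z$, gives $|h(z)|\leq1$ for $|\Re z|\leq1/2$. So $u=\log|h|$ is subharmonic and non-positive there.

Apply the sub-mean inequality on the circle $|z|=1/4$, keeping only its right half. At each point of that half, apply the Poisson inequality for the strip $0<\Re z<1/2$, keeping only the imaginary axis. Since $u\leq0$, dropping these terms preserves the inequalities. We obtain a strictly positive function $\kappa$, independent of the states, such that $u(0)\leq\int\kappa(t)u(it)\,dt$. Hence
\[ \int\kappa(t)\log\frac1{f(\rho_K^{it}\Psi,\sigma_K^{it}\Phi)}\,dt\leq\log\frac1{f(\Psi,\Phi)}. \]
Take $\Psi=\psi^{\otimes n}$ and $\Phi=\fam^{(n)}$, along a subsequence on which the right-hand side is $o(n)$. Flows commute with tensor products, so dividing by $n$ and applying Fatou's lemma proves the claim.
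\end{proof}

\subsection{Tree States}

From now until section~\ref{sec:many}, we start from states of three parties $A,B,C$. For a Schmidt decomposition $\psi=\sum_a\sqrt{\lambda_a}\ket a\ket{e_a}$ across $A|BC$, define an isometry on the support of $\rho_A$ by
\[ U_A:A\to\overline B\otimes\overline C,\qquad U_A\ket a=\ket{\overline{e_a}}. \]
Let $U_{\overline A}:\overline A\to B\otimes C$ be its conjugate, and define the maps for $B$ and $C$ in the same way. Suppressing identity maps, we have
\begin{equation}\label{eq:root}
U_A\ket{\sqrt{\rho_A}}=\overline\psi,\qquad U_A\psi=\ket{\sqrt{\rho_{BC}}}=U_{\overline A}\overline\psi.
\end{equation}
The first equation shows that $U_A$ does not depend on the chosen decomposition.

\begin{definition}
An \emph{expansion} applies one of these six isometries to a party of the matching type, replacing it by two parties. A \emph{tree state} is a state obtained from $\psi$ by finitely many expansions.
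\end{definition}

As a string diagram, a tree state is a trivalent tree whose vertices alternate between $\psi$ and $\overline\psi$. Each internal wire carries the inverse square root of the corresponding marginal, and the open wires are the parties. For instance, $U_{\overline C}U_A\psi$ is:
\begin{center}
\begin{tikzpicture}[v/.style={draw,minimum size=7mm},w/.style={draw,rounded corners,inner sep=2pt,font=\small}]
\node (L) at (-1.3,0) {$B$};
\node[v] (a) at (0,0) {$\psi$};
\node[w] (p) at (1.6,0) {$\rho_A^{-1/2}$};
\node[v] (b) at (3.2,0) {$\overline\psi$};
\node[w] (q) at (4.8,0) {$\rho_C^{-1/2}$};
\node[v] (c) at (6.4,0) {$\psi$};
\node (R) at (7.7,0) {$A$};
\node (x) at (0,-1.1) {$C$};
\node (y) at (3.2,-1.1) {$\overline B$};
\node (z) at (6.4,-1.1) {$B$};
\draw (L)--(a)--(p)--(b)--(q)--(c)--(R) (a)--(x) (b)--(y) (c)--(z);
\end{tikzpicture}
\end{center}
The second equation in (\ref{eq:root}) moves the starting vertex across an internal wire. So a tree state can be grown by expansions from \emph{any} of its vertices.

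\begin{lemma}\label{lem:tree}
If $\psi$ is linked to $\fam$, then each tree state of $\psi$ is linked to the family of corresponding tree states of the $\phi_j$, with the same rates.
\end{lemma}

\begin{proof}
The construction commutes with tensor products. It therefore suffices to show that one expansion takes a local overlap $f$ to at least $f^2$.

Suppose the party to be expanded has type $A$; the other cases are the same. Growing the tree from the adjacent vertex, write the state as $\chi=(1_A\otimes L_B\otimes L_C)\psi$ for isometries $L_B,L_C$. Its reflection in this party is
\[ (L_B\otimes L_C\otimes\overline{L_B}\otimes\overline{L_C})\ket{\sqrt{\rho_{BC}}}. \]
Merge the outputs of $\overline{L_B}$ into one party and those of $\overline{L_C}$ into another. These two maps are now local isometries and can be removed. By (\ref{eq:root}), what remains is $U_A\chi$. The claim follows from Lemma~\ref{lem:reflect}.
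\end{proof}

\subsection{Chains and Correlation Operators}

Let $W_A$ be the real vector space of Hermitian operators $X$ on the support of $\rho_A$ with $\Tr\rho_AX=0$. Give it the inner product
\[ \ip XY=\Tr(\sqrt{\rho_A}\,X\sqrt{\rho_A}\,Y). \]
Define $W_B$ similarly. We write $w^*$ for the adjoint of a map between such spaces, and $X\odot Y$ for the rank-one map $Z\mapsto\ip YZX$.

One link of a chain is the isometry $V_A=U_{\overline C}U_A:A\to A\otimes B\otimes\overline B$ used in the picture above. By (\ref{eq:root}), $V_A\ket{\sqrt{\rho_A}}=\ket{\sqrt{\rho_{AB}}}$.

\begin{definition}
The \emph{correlation operators} $P_A,D_A:W_A\to W_A$ and $T:W_B\to W_A$ are given by
\[ P_AX=V_A^\dagger(X\otimes1)V_A,\qquad D_AX=i[\log\rho_A,X],\qquad\ip X{TY}=\Tr\rho_{AB}(X\otimes Y). \]
The maps $V_B,P_B,D_B$ are defined by exchanging $A$ and $B$.
\end{definition}

Evaluating on $\ket{\sqrt{\rho_A}}$ gives
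\begin{equation}\label{eq:P}
\ip X{P_AY}=\Tr\big(\sqrt{\rho_{AB}}\,(X\otimes1)\sqrt{\rho_{AB}}\,(Y\otimes1)\big).
\end{equation}
This formula holds for all Hermitian $X,Y$, and $P_A$ extends to a unital positive map. It follows that $P_A$ preserves $W_A$ and is symmetric, with eigenvalues in $[0,1]$. The map $D_A$ is antisymmetric, and $e^{tD_A}X=\rho_A^{it}X\rho_A^{-it}$.

For a linear map $w:W_B\to W_A$, let $\omega(w)$ be the unique Hermitian operator on the product of the supports with marginals $\rho_A,\rho_B$ and
\[ \Tr\omega(w)(X\otimes Y)=\ip X{wY}\qquad(X\in W_A,\ Y\in W_B). \]
When $\omega(w)\geq0$, let $I_{AB}(w)=S(\rho_A)+S(\rho_B)-S(\omega(w))$ be its mutual information. This is real-analytic near $w=0$. With $\tau=\rho_A\otimes\rho_B$, we have
\begin{equation}\label{eq:rankone}
\omega(\epsilon\,X\odot Y)=\sqrt\tau\,(1+\epsilon\,X\otimes Y)\sqrt\tau.
\end{equation}
For $w:W_A\to W_A$, define $I_{A\overline A}(w)$ in the same way, using $\overline{\rho_A}$ and $\overline Y$ on the second factor.

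Now fix a state $\psi$ and a family $\fam$. We use plain symbols for objects belonging to $\psi$, a superscript $j$ for those of $\phi_j$, and bold symbols for tuples such as $\mathbf P_A=(P_A,P_A^1,\ldots,P_A^l)$. Let $\mathcal S_A$ be the monoid generated, componentwise, by $\mathbf P_A$ and the $e^{t\mathbf D_A}$ for real $t$. Define $\mathcal S_B$ similarly. Both are closed under adjoints. Finally, put
\[ G_{AB}(\mathbf w)=I_{AB}(w)-\sum_jr_jI^j_{AB}(w^j), \]
and define $G_{A\overline A}$ likewise.

\begin{theorem}[Conservation laws]\label{thm:laws}
If $\psi$ is linked to $\fam$, then for all $\mathbf a\in\mathcal S_A$ and $\mathbf b\in\mathcal S_B$,
\[ G_{A\overline A}(\mathbf a\mathbf P_A)=0\qquad\text{and}\qquad G_{AB}(\mathbf a\mathbf T\mathbf b)=0. \]
\end{theorem}

\begin{proof}
Apply a sequence of maps $V_A$ and $\rho_A^{it}$ to the $A$-wire of $\psi$, each acting on the $A$-output of the previous one. Do the same on the $B$-wire. At every stage, these wires have marginals $\rho_A$ and $\rho_B$. Choose the sequences so that their actions on observables are $a^*$ and $b^*$. The two final wires then have joint state $\omega(aTb)$.

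If all the times $t$ are zero, this is a tree state, and Lemma~\ref{lem:tree} applies. We insert the unitaries one at a time. Consider an intermediate $A$-wire. Everything applied after it is an isometry $L$ from that wire to a set $K$ of parties. The marginal on $K$ is $L\rho_AL^\dagger$, and
\[ (L\rho_AL^\dagger)^{it}L=L\rho_A^{it}. \]
So inserting $\rho_A^{it}$ is the flow for $K$. The same holds on $B$-wires, and for every $\phi_j$.

By repeated use of Lemma~\ref{lem:flow}, the resulting states are linked for a dense set of time parameters. Lemma~\ref{lem:entropy} gives $G_{AB}(\mathbf a\mathbf T\mathbf b)=0$ for these parameters, and continuity gives it for all of them.

For the other identity, start from the tree state $U_C\psi=\ket{\sqrt{\rho_{AB}}}$ and act only on its $A$-wire. By (\ref{eq:P}), the final $A$-wire and the party $\overline A$ have joint state $\omega(aP_A)$. The rest of the argument is unchanged.
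\end{proof}

\section{Regular States}\label{sec:regular}

The conservation laws are most informative when the correlation operators generate as much as possible.

\begin{definition}\label{def:regular}
A state of three systems, each of dimension at least $2$, is \emph{regular} if the parties can be labelled so that:
\begin{enumerate}
\item $\rho_A$ and $\rho_B$ are invertible, and $T\neq0$,
\item the eigenvalues of $P_A$ on $W_A$ and of $P_B$ on $W_B$ lie in $(0,1)$, and
\item the maps $P_A^mD_AP_A^{-m}$, for $m\geq0$, generate the Lie algebra $\mathfrak{sl}(W_A)$, and likewise for $B$.
\end{enumerate}
\end{definition}

Condition 3 forces $D_A,D_B\neq0$, so neither $\rho_A$ nor $\rho_B$ is a multiple of the identity.

\begin{theorem}\label{thm:generic}
For any three dimensions $\geq2$, the regular states form an open, dense set of full measure.
\end{theorem}

\begin{proof}
Label the parties so that $C$ has the largest dimension. Where $\rho_A$ is invertible, identify $W_A$ with the fixed space of Hermitian operators modulo scalars. By (\ref{eq:P}), $P_A$ and $D_A$ are then continuous in $\psi$, so all the conditions are open.

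The states whose three marginals have maximal rank form a connected, dense, open set $\mathcal O$ of full measure, since its complement is cut out by complex polynomials. The correlation operators are real-analytic on $\mathcal O$. We will express each condition as the non-vanishing of a polynomial in their entries. It then suffices to show, one polynomial at a time, that it does not vanish identically on $\mathcal O$. This is clear for $T\neq0$, and by symmetry we need only consider $A$. By continuity, our examples need not lie in $\mathcal O$, provided $\rho_A$ is invertible. We take them in $\mathbb C^d\otimes\mathbb C^2\otimes\mathbb C^d$, where $d=\dim A$.

For $\det(1-P_A)$, take
\[ \psi\propto\sum_{a=0}^{d-1}\ket{a,0,a}+\sum_{a=0}^{d-2}\ket{a+1,1,a}. \]
By (\ref{eq:P}), $P_AX=\sum_{b,b'}L_{bb'}XL_{bb'}^\dagger$, where $L_{bb'}=\rho_A^{-1/2}\bra b\sqrt{\rho_{AB}}\ket{b'}$. Here $L_{10}$ and $L_{01}$ are upward and downward shifts with non-zero weights, and so have no common non-trivial invariant subspace. Suppose $P_A$ fixed a non-scalar Hermitian operator. Subtracting its least eigenvalue would give a non-zero, singular, positive fixed point, whose range would be such a subspace. So $\det(1-P_A)\neq0$.

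For the remaining conditions, start with $\psi_0=d^{-1/2}\sum_a\ket a\ket{c_a}\ket a$, where $c_a=(\cos\alpha_a,\sin\alpha_a)$. Decompose $W_A=\mathfrak h\oplus\bigoplus_{a<b}W_{ab}$. Here $\mathfrak h$ consists of the traceless diagonal matrices, and $W_{ab}$ of the Hermitian matrices supported on the entries $(a,b)$ and $(b,a)$. The operator $P_0=P_A(\psi_0)$ is the identity on $\mathfrak h$ and acts on $W_{ab}$ by $g_{ab}=\cos^2(\alpha_a-\alpha_b)$. As functions of the angles, the $g_{ab}$ vanish on different hyperplanes. So we can choose the angles to make them non-zero and multiplicatively independent. In particular, $\det P_0\neq0$.

Let $H$ be a real symmetric matrix with distinct diagonal entries and non-zero off-diagonal entries. Put $D_0=i[H,\cdot]$, and let $\mathfrak l$ be the Lie algebra generated by the $P_0^mD_0P_0^{-m}$. It contains the components of $D_0$ in the eigenspaces of conjugation by $P_0$. With $h_{ab}=\ket a\!\bra a-\ket b\!\bra b$, these include:
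\begin{itemize}
\item for the eigenvalues $g_{ab}^{\pm1}$, maps $y\odot h_{ab}$ and $-h_{ab}\odot y$ with $0\neq y\in W_{ab}$;
\item for the eigenvalue $1$, a map that kills $\mathfrak h$ and is a non-zero infinitesimal rotation on each $W_{ab}$.
\end{itemize}
Taking brackets, $\mathfrak l$ contains $v\odot h_{ab}$ and $h_{ab}\odot v$ for every $v\in W_{ab}$. If $v\in W_{ab}$ and $v'\in W_{ac}$, for distinct $a,b,c$, and $h\in\mathfrak h$, then
\[ [v\odot h_{ab},\,h_{ac}\odot v']=\ip{h_{ab}}{h_{ac}}\,v\odot v',\qquad[v\odot v',\,v'\odot h]=\ip{v'}{v'}\,v\odot h, \]
and $\ip{h_{ab}}{h_{ac}}\neq0$. Any two pairs of indices are joined by a sequence of overlapping pairs, and the $h_{ab}$ span $\mathfrak h$. So $\mathfrak l$ contains all maps $\mathfrak h\to\mathfrak h^\perp$, and in the same way all maps $\mathfrak h^\perp\to\mathfrak h$. These generate $\mathfrak{sl}(W_A)$.

Choose iterated brackets forming a basis of $\mathfrak{sl}(W_A)$, and replace inverses by adjugates. Their determinant, in a fixed basis of $\mathfrak{sl}(W_A)$, is a polynomial $\Delta(P,D)$, homogeneous in $D$, with $\Delta(P_0,D_0)\neq0$. Its non-vanishing implies condition 3 when $P$ is invertible. For $\psi_s\propto(e^{sH}\otimes1\otimes1)\psi_0$, we have $D_A=2sD_0$, and $P_A\to P_0$ as $s\to0$. So $\Delta(P_A,D_A)\neq0$ for small $s>0$.
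\end{proof}

\section{Classification of Tripartite States}\label{sec:three}

\subsection{Two Analytic Lemmas}

The first lemma extends an analytic identity from a set to its Zariski closure, that is, to the common zero set of the real polynomials vanishing on it.

\begin{lemma}\label{lem:zariski}
Let $R$ be a diagonalisable operator with eigenvalues in $[0,1)$ on a finite-dimensional real vector space, and let $G$ be real-analytic near $0$. Suppose that for each $w$ in a set $\mathcal S$, $G(R^mw)=0$ for all large $m$. Then $G$ vanishes near $0$ on the intersection of the range of $R$ with the Zariski closure of $\mathcal S$.
\end{lemma}

\begin{proof}
Expand $G$ in coordinates that diagonalise $R$. For $\lambda>0$, let $G_\lambda$ be the sum of the terms that $R$ multiplies by $\lambda$. For each $c>0$, only finitely many monomials have $\lambda\geq c$. So each $G_\lambda$ is a polynomial, and the values of $\lambda$ can be listed in decreasing order.

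For $w\in\mathcal S$ and large $m$, the series $\sum_\lambda\lambda^mG_\lambda(w)$ converges absolutely to zero. If $\lambda_0$ were the largest value with $G_{\lambda_0}(w)\neq0$, dividing by $\lambda_0^m$ and letting $m\to\infty$ would give a contradiction. Hence every $G_\lambda$ vanishes on $\mathcal S$, and so on its Zariski closure. On the range of $R$, we have $G=\sum_\lambda G_\lambda$ near $0$.
\end{proof}

The second lemma says that entropy determines where positivity fails. Let $\tau+\epsilon\delta$ be positive definite, with eigenvalues $c_a$. In its eigenbasis, we have the standard formula
\begin{equation}\label{eq:hessian}
-\frac{d^2}{d\epsilon^2}S(\tau+\epsilon\delta)=\sum_{a,b}|\delta_{ab}|^2\,\frac{\log c_a-\log c_b}{c_a-c_b},
\end{equation}
where the fraction means $1/c_a$ if $c_a=c_b$. In particular, each mutual information $I(w)$ has a non-degenerate minimum at $0$, so it is comparable to $\|w\|^2$ nearby.

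\begin{lemma}\label{lem:walls}
For $i=0,\ldots,l$, let $\tau_i$ be a positive definite density matrix and $Z_i$ a Hermitian operator with $\Tr\tau_iZ_i=0$. On the interval $\mathcal J_i=\{\epsilon:1+\epsilon Z_i>0\}$, put
\[ g_i(\epsilon)=S(\tau_i)-S\big(\sqrt{\tau_i}\,(1+\epsilon Z_i)\sqrt{\tau_i}\big). \]
If $g_0=\sum_{i\geq1}r_ig_i$ for small $\epsilon>0$, with all $r_i>0$, then $\mathcal J_0=\bigcap_{i\geq1}\mathcal J_i$.
\end{lemma}

\begin{proof}
Each $g_i$ is analytic and convex on $\mathcal J_i$. Put $\delta=\sqrt{\tau_i}Z_i\sqrt{\tau_i}$, and let $v$ be a unit eigenvector for the least eigenvalue $c$ of $\tau_i+\epsilon\delta$. As $\epsilon$ approaches a finite endpoint of $\mathcal J_i$, we have $c\to0$, while
\[ \bra v\delta\ket v=(c-\bra v\tau_i\ket v)/\epsilon \]
stays away from zero. By (\ref{eq:hessian}), $g_i''\to+\infty$.

By analyticity, $g_0''=\sum_{i\geq1}r_ig_i''$ on the intersection of all the intervals. The terms on the right are non-negative. So a finite endpoint of this intersection is an endpoint of $\mathcal J_0$ if and only if it is an endpoint of some $\mathcal J_i$ with $i\geq1$.
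\end{proof}

\subsection{Recovering a Subsystem}

We use two classical facts. First, for $N\geq3$, a non-trivial representation of $\mathfrak{sl}_N(\mathbb R)$ of dimension at most $N$ is the defining representation or its dual. Second, a linear bijection of the Hermitian $d\times d$ matrices that fixes $1$ and preserves positivity in both directions is $X\mapsto uXu^\dagger$ or $X\mapsto uX^{\mathsf T}u^\dagger$ for a unitary $u$. This is the matrix case of Kadison's theorem on order isomorphisms~\cite{Kadison}.

\begin{proposition}\label{prop:hub}
Let $\psi$ be regular and linked to a family $\fam$ of states of the same three systems. Then there are a set $J_A$ of indices and unitaries $u_j$ on $A$, for $j\in J_A$, such that:
\begin{enumerate}
\item $\sum_{j\in J_A}r_j=1$, and $\sigma_A^j$ is pure for $j\notin J_A$;
\item for $j\in J_A$, we have $\sigma^j_A=u_j\rho_Au_j^\dagger$, and $P_A^j$ has its eigenvalues in $(0,1)$;
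\item for $X\in W_A$ and small $\epsilon>0$, the Zariski closure of $\mathcal S_A$ contains the tuple with components $\epsilon\,X\odot X$ and $\epsilon\,(u_jXu_j^\dagger)\odot(u_jXu_j^\dagger)$ for $j\in J_A$.
\end{enumerate}
The same holds for $B$.
\end{proposition}

For $j\notin J_A$, the space $W_A^j$ is zero, so there are no other components in part 3.

\begin{proof}
Drop the subscript $A$, write $G=G_{A\overline A}$ and $I=I_{A\overline A}$, and put $N=\dim W\geq3$. Note that $\dim W^j\leq N$. Let $\mathcal Z$ be the Zariski closure of $\mathcal S$ in the algebra $\mathcal V=\End(W)\oplus\bigoplus_j\End(W^j)$. It is a monoid, closed in the usual topology.

\emph{Step 1: extending the conservation law.} Since $P^m\to0$, Theorem~\ref{thm:laws} gives $I^j((P^j)^m)\to0$. By Pinsker's inequality, $(P^j)^m\to0$. So all eigenvalues of $\mathbf P$ lie in $[0,1)$.

Let $\mathbf e$ be the support projection of $\mathbf P$. Its first component is the identity. We work in the algebra $\mathcal V_0=\mathbf e\mathcal V\mathbf e$, with unit $\mathbf e$. Apply Lemma~\ref{lem:zariski}, taking $R$ to be right multiplication by $\mathbf P$. This gives
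\begin{equation}\label{eq:onZ}
G(\mathbf w)=0\qquad\text{for all sufficiently small }\mathbf w\in\mathcal Z\cap\mathcal V_0.
\end{equation}
As each mutual information is comparable to a squared norm, there is a constant $C$ with
\begin{equation}\label{eq:norms}
\|w^j\|\leq C\|w\|\qquad\text{for all such }\mathbf w\text{ and all }j.
\end{equation}

\emph{Step 2: a Lie algebra inside $\mathcal Z$.} A polynomial evaluated at $\mathbf P^s$ is a finite sum $\sum c_\lambda\lambda^s$ with $\lambda>0$. If it vanishes at the positive integers, it vanishes identically. So $\mathbf P^s\in\mathcal Z$ for all real $s$, including $\mathbf P^0=\mathbf e$. Then $\mathcal Z$ also contains
\[ \lim_{n\to\infty}(\mathbf e\,e^{t\mathbf D/n}\,\mathbf e)^n=\exp(t\,\mathbf e\mathbf D\mathbf e), \]
where exponentials written $\exp$ are taken in $\mathcal V_0$. Let $\mathfrak g$ be the Lie algebra generated by $\log\mathbf P$ and $\mathbf e\mathbf D\mathbf e$. By the Lie product and commutator formulas, $\exp\mathfrak g\subseteq\mathcal Z\cap\mathcal V_0$.

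The algebra $\mathfrak g$ is closed under adjoints. Its first projection contains $D$ and is stable under conjugation by $P$, so it contains $\mathfrak{sl}(W)$. Since $\Tr\log P<0$, that projection is all of $\mathfrak{gl}(W)$. Let $\mathfrak n$ be its kernel. The orthogonal complement of $\mathfrak n$ in $\mathfrak g$, for the inner product $\Tr\mathbf Y^*\mathbf Y'$, is an ideal that is closed under adjoints and commutes with $\mathfrak n$. It is therefore the graph of Lie algebra homomorphisms
\[ \pi_j:\mathfrak{gl}(W)\to\mathfrak{gl}(e^jW^j),\qquad\pi_j(Y^*)=\pi_j(Y)^*. \]

\emph{Step 3: an eigenvalue bound.} For symmetric $\mathbf Y\in\mathfrak g$, let $\lambda(Y)$ be the largest eigenvalue of its first component, and $\lambda(\mathbf Y)$ the largest on the whole range of $\mathbf e$. If $\lambda(\mathbf Y)<0$, applying (\ref{eq:norms}) to $\exp(s\mathbf Y)$ as $s\to\infty$ gives $\lambda(\mathbf Y)=\lambda(Y)$.

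Inside the convex set $\{\lambda(Y)<0\}$, the conditions $\lambda(\mathbf Y)<0$ and $\lambda(\mathbf Y)=\lambda(Y)$ are thus equivalent. The first is open and the second closed, and they hold at $\log\mathbf P$. So they hold throughout.

Let $X\in W$ be a unit vector and $Q=X\odot X$. Applying the bound to $Y=-aQ-b(1-Q)$ gives
\[ a\,\pi_j(Q)+b\,\pi_j(1-Q)\geq\min(a,b)\qquad(a,b>0). \]
The two operators on the left commute. Let $\Pi_j$ project onto the kernel of $\pi_j(1-Q)$ in $e^jW^j$. Letting $b\to\infty$, we find
\begin{equation}\label{eq:weights}
\pi_j(1-Q)\geq0,\qquad\pi_j(Q)\,\Pi_j\geq\Pi_j.
\end{equation}
Taking the same limit of the exponentials, with $\epsilon=e^{-a}$, gives
\begin{equation}\label{eq:limit}
\big(\epsilon Q,\ (\epsilon^{\pi_j(Q)}\Pi_j)_j\big)\in\mathcal Z\cap\mathcal V_0\qquad(0<\epsilon<1).
\end{equation}

\emph{Step 4: the possible representations.} If $\pi_j$ is trivial on $\mathfrak{sl}(W)$, then $\pi_j(1-Q)=(N-1)\pi_j(Q)$, and (\ref{eq:weights}) forces $\Pi_j=0$.

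Otherwise $\dim W^j=N$ and $e^j=1$. By Schur's lemma, the identity of $\mathfrak{gl}(W)$ acts as a scalar. So for an isomorphism $\theta_j:W\to W^j$ and a real number $c$,
\[ \pi_j(Y)=\theta_jY\theta_j^{-1}+c\Tr Y\qquad\text{or}\qquad\pi_j(Y)=-\theta_jY^*\theta_j^{-1}+c\Tr Y. \]
In the second case, the least eigenvalue of $\pi_j(1-Q)$ is $c(N-1)-1$, with eigenspace $\theta_j(X^\perp)$. If $\Pi_j\neq0$, this eigenvalue is zero. Then $\pi_j(Q)$ acts on that space by $c=1/(N-1)<1$, contrary to (\ref{eq:weights}). In the first case, the least eigenvalue is $c(N-1)$, with eigenvector $\theta_jX$. So $\Pi_j\neq0$ exactly when $c=0$.

Let $J$ be the set of indices in the first case with $c=0$. It does not depend on $X$. For $j\in J$, the map $\theta_j^*\theta_j$ is scalar because $\pi_j$ preserves adjoints, so we may take $\theta_j$ to be an isometry. The difference $D^j-\pi_j(D)$ is a component of an element of $\mathfrak n$, so it commutes with all of $\End(W^j)$. It is also antisymmetric, and hence zero:
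\begin{equation}\label{eq:intertwine}
D^j\theta_j=\theta_jD\qquad(j\in J).
\end{equation}
The tuple (\ref{eq:limit}) has components $\epsilon\,\theta_jX\odot\theta_jX$ for $j\in J$, and zero for the other $j$. By (\ref{eq:onZ}), for every $X\in W$ and small $\epsilon>0$,
\begin{equation}\label{eq:rays}
I(\epsilon\,X\odot X)=\sum_{j\in J}r_j\,I^j(\epsilon\,\theta_jX\odot\theta_jX).
\end{equation}
In particular, $J$ is non-empty.

\emph{Step 5: the algebra of observables.} By (\ref{eq:rankone}), Lemma~\ref{lem:walls} applies to (\ref{eq:rays}). The interval on which $1+\epsilon X\otimes\overline X>0$ has left endpoint $-\|X\|_\infty^{-2}$. Therefore
\[ \|X\|_\infty=\max_{j\in J}\|\theta_jX\|_\infty. \]
So every $X\in W$ shares an eigenvalue with one of the operators $\pm\theta_jX$. The product of the resultants of the corresponding characteristic polynomials vanishes on $W$, and hence one factor vanishes identically. We are free to change the sign of $\theta_j$. So for some $j\in J$, the polynomials $\det(\lambda-X)$ and $\det(\lambda-\theta_jX)$ in $(\lambda,X)$ have a common factor. The first is the determinant on the space $\mathbb R1\oplus W$ of all Hermitian matrices, which is irreducible. Both are monic in $\lambda$ of the same degree, so they are equal.

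The unital extension $\Theta$ of $\theta_j$ thus preserves spectra. By Kadison's theorem, it is $X\mapsto u_jXu_j^\dagger$ or $X\mapsto u_jX^{\mathsf T}u_j^\dagger$. Since it takes $W$ to $W^j$, we have $\sigma^j=\Theta(\rho)$. Transposition reverses commutators, so the second form would give $D^j\theta_j=-\theta_jD$. This contradicts (\ref{eq:intertwine}), as $D\neq0$. So $\Theta$ has the first form.

The $j$-th term of (\ref{eq:rays}) is now $r_jI(\epsilon\,X\odot X)$. Subtract it from both sides. If any terms remain, their sum is positive for $X\neq0$, so $1-r_j>0$. We may then divide by $1-r_j$ and repeat the argument. In the end, every $\theta_j$ with $j\in J$ is a unitary conjugation, and $\sum_{j\in J}r_j=1$. By Lemma~\ref{lem:entropy}, $\sum_{j\notin J}r_jS(\sigma^j)=0$. Taking $J_A=J$ gives all three claims.
\end{proof}

\subsection{Recovering the State}

\begin{theorem}\label{thm:three}
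Let $\psi$ be regular and linked to a family $(\phi_j,r_j)_j$ of states of the same three systems. Then each $\phi_j$ is a product state or is LU-equivalent to $\psi$, and the rates of the latter sum to $1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:hub} to $A$ and $B$. After applying local unitaries to the $\phi_j$, we may assume that all the unitaries it provides are identities. Put $J=J_A\cap J_B$. For $j\notin J$, one of $W_A^j,W_B^j$ is zero, so $\phi_j$ contributes nothing to $G_{AB}$.

The Zariski closure of $\mathcal S_A\mathbf T\mathcal S_B$ contains $\mathbf a\mathbf T\mathbf b$ whenever $\mathbf a$ and $\mathbf b$ lie in the closures of $\mathcal S_A$ and $\mathcal S_B$. Apply Lemma~\ref{lem:zariski} to Theorem~\ref{thm:laws}, taking $R$ to be right multiplication by $\mathbf P_B$, which is invertible. Using the tuples from Proposition~\ref{prop:hub}, we obtain
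\begin{equation}\label{eq:mixed}
I_{AB}(\epsilon t\,X\odot Y)=\sum_{j\in J}r_j\,I_{AB}(\epsilon t_j\,X\odot Y)
\end{equation}
for $X\in W_A$, $Y\in W_B$ and small $\epsilon>0$, where $t=\ip X{TY}$ and $t_j=\ip X{T^jY}$.

Call $X$ \emph{lopsided} if $\lambda_{\max}(X)>|\lambda_{\min}(X)|$. This is an open condition, and such $X\in W_A$ exist. Indeed, $\rho_A$ has a unit eigenvector $v$ with eigenvalue $p<1/2$, and we can take $X=\ket v\!\bra v-p$. The same holds for $B$. Since $T\neq0$, the lopsided pairs $(X,Y)$ with $t\neq0$ form a non-empty open set. Fix such a pair.

The interval $\mathcal J=\{\epsilon:1+\epsilon X\otimes Y>0\}$ is bounded and is not symmetric about $0$. Lemma~\ref{lem:walls}, applied to (\ref{eq:mixed}), gives $(t_j/t)\mathcal J\subseteq\mathcal J$. So $|t_j|\leq|t|$ and $t_j\neq-t$. Comparing second derivatives at $0$ gives $t^2=\sum_{j\in J}r_jt_j^2$. Since $\sum_{j\in J}r_j\leq1$, this forces $\sum_{j\in J}r_j=1$ and $t_j=t$ for all $j\in J$.

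Thus $J=J_A=J_B$. For $j\in J$, the bilinear forms of $T^j$ and $T$ agree on an open set, so $T^j=T$ and $\sigma^j_{AB}=\rho_{AB}$. Two purifications of the same density matrix differ by a unitary on $C$. For $j\notin J$, the marginals on $A$ and $B$ are both pure, so $\phi_j$ is a product state.
\end{proof}

\section{Classification for Any Number of Systems}\label{sec:many}

For more than three parties, we can apply Theorem~\ref{thm:three} to each way of merging them into three groups. The resulting equivalences may differ by phases in a Schmidt decomposition. One more use of flows removes these phases.

Let $k\geq4$, $2\leq m\leq k-2$ and $K=\{1,\ldots,m\}$. For a Schmidt decomposition $\psi=\sum_a\sqrt{\lambda_a}\ket{x_a}\ket{y_a}$ between $K$ and its complement, put
\[ \psi_\eta=\sum_ae^{i\eta_a}\sqrt{\lambda_a}\ket{x_a}\ket{y_a}. \]
Let $p(\eta)$ be the purity $\Tr\rho^2$ of the marginal of $\psi_\eta$ on the parties $\{1,m+1\}$. It is a trigonometric polynomial.

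\begin{lemma}\label{lem:many}
Almost every $\psi$ has the following properties, for each such $m$.
\begin{enumerate}
\item For almost every $t$, the state $\rho_K^{it}\psi$ is regular for the groups $\{1\}$, $\{m+1\}$ and the rest.
\item The numbers $\log\lambda_a$ are linearly independent over $\mathbb Q$.
\item For $a\neq b$, the coefficient of $e^{i(\eta_a-\eta_b)}$ in $p$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow fixes $\rho_K$ and commutes with unitaries on the complement of $K$, which act transitively on the purifications of $\rho_K$. It therefore preserves the uniform measure. Part 1 follows from Theorem~\ref{thm:generic} and Fubini's theorem.

The vector $\lambda$ has a density on the simplex, where every non-trivial relation $\prod_a\lambda_a^{n_a}=1$ defines a null set. This gives part 2.

The coefficient in part 3 is a polynomial in the $\sqrt{\lambda_a}$ and the real coordinates of the orthonormal frames $(x_a),(y_a)$. These range over a connected analytic manifold, so it suffices to find one non-zero value. By continuity, we may let all Schmidt coefficients other than $\lambda_a,\lambda_b$ vanish. Take $x_a=c\ket{00}+s\ket{11}$ and $x_b=s\ket{00}-c\ket{11}$ on the parties $1,2$, where $c>s>0$ and $c^2+s^2=1$. Take the same vectors for $y_a,y_b$ on the parties $m+1,m+2$, and put every other party in the state $\ket0$. The coefficient is then $2\sqrt{\lambda_a\lambda_b}\,c^2s^2(c^2-s^2)^2\neq0$.
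\end{proof}

\begin{theorem}\label{thm:main}
Let $\HH=\HH_1\otimes\cdots\otimes\HH_k$, with $k\geq3$ and all $\dim\HH_i\geq2$. For almost every state $\psi\in\HH$, the following holds. If $\psi$ is linked to a family $(\phi_j,r_j)_j$ of states in $\HH$, then each $\phi_j$ is a product state or is LU-equivalent to $\psi$, and the rates of the latter sum to $1$. In particular, this applies to every lossless conversion, and so to every reversible one.
\end{theorem}

\begin{proof}
The last sentence is Corollary~\ref{cor:linked}. For $k=3$, use Theorems~\ref{thm:generic} and~\ref{thm:three}. Let $k\geq4$. We may assume that $\psi$ is entangled across every cut, is regular for every partition into three groups, and satisfies Lemma~\ref{lem:many}.

For $1\leq m\leq k-2$, let $\mathcal P_m$ be the partition into $\{1,\ldots,m\}$, $\{m+1\}$ and the rest. Merging parties preserves linking. So by Theorem~\ref{thm:three}, each $\phi_j$ is either a product across $\mathcal P_m$, or is related to $\psi$ by unitaries on its three groups. The partitions $\mathcal P_m$ and $\mathcal P_{m+1}$ share a cut, so the alternative is the same for all $m$. In the first case, $\phi_j$ is a full product state. The rates in the second case sum to $1$. Fix $\phi=\phi_j$ in the second case.

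We show by induction on $m=2,\ldots,k-1$ that
\[ \phi=(u_1\otimes\cdots\otimes u_m\otimes U)\psi \]
for unitaries $u_i$ on single parties and $U$ on the rest. The case $m=2$ is given by $\mathcal P_1$, and the case $m=k-1$ is LU-equivalence.

Suppose the claim holds for some $m\leq k-2$, and put $K=\{1,\ldots,m\}$. Changing $\phi$ by local unitaries, we may assume that $\sigma_K=\rho_K$. The partition $\mathcal P_m$ gives $\phi=(V\otimes u\otimes U')\psi$, so $V$ commutes with $\rho_K$. The $\lambda_a$ are distinct, and hence
\[ \phi=(1\otimes u\otimes U')\psi_\vartheta \]
for some vector $\vartheta$ of phases. With $\ell=(\log\lambda_a)_a$, the two flows are
\[ \rho_K^{it}\psi=\psi_{t\ell},\qquad\sigma_K^{it}\phi=(1\otimes u\otimes U')\psi_{t\ell+\vartheta}. \]

For almost every $t$, Lemmas~\ref{lem:flow} and~\ref{lem:many} let us apply Theorem~\ref{thm:three} to $\psi_{t\ell}$ and the flowed family, with the groups $\{1\}$, $\{m+1\}$ and the rest. The state $\sigma_K^{it}\phi$ is not a product across these groups, since its marginal on party $1$ is $\rho_1$. So the two flowed states have the same purity on $\{1,m+1\}$. That is, $p(t\ell+\vartheta)=p(t\ell)$ for almost every $t$.

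By Kronecker's theorem, the line $t\ell$ is dense in the torus of phases. By continuity, $p(\eta+\vartheta)=p(\eta)$ for all $\eta$. Comparing the coefficients of $e^{i(\eta_a-\eta_b)}$ gives $e^{i\vartheta_a}=e^{i\vartheta_b}$ for all $a,b$. So $\psi_\vartheta$ is a scalar multiple of $\psi$, which proves the claim for $m+1$.
\end{proof}

Let $R(\psi\to\phi)$ be the supremum of the rates at which $\psi$ can be converted into $\phi$. The theorem implies that a round trip from a generic state always loses a fixed fraction of the copies.

\begin{corollary}
For almost every $\psi\in\HH$, and every entangled $\phi\in\HH$ that is not LU-equivalent to $\psi$,
\[ R(\psi\to\phi)<\frac{E(\psi)}{E(\phi)}\qquad\text{and}\qquad R(\psi\to\phi)\,R(\phi\to\psi)<1. \]
\end{corollary}

\begin{proof}
A positive supremum is attained, by a diagonal argument: any $o(n)$ missing copies can be teleported using $o(n)$ GHZ states. So $R(\psi\to\phi)=E(\psi)/E(\phi)$ would give a lossless conversion, contrary to Theorem~\ref{thm:main}. The second inequality follows from $R(\phi\to\psi)\leq E(\phi)/E(\psi)$.
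\end{proof}

\begin{remark}
A state and its complex conjugate have the same Schmidt coefficients across every cut. Generic three-qubit states are nevertheless not LU-equivalent to their conjugates~\cite{AAJT}. The corollary shows that even this distinction survives the limit: $R(\psi\to\overline\psi)<1$ for almost every three-qubit state.
\end{remark}

\section{Conclusion}

We have classified generic multipartite pure states up to reversible asymptotic conversion within their Hilbert space, and the answer is LU-equivalence. The first step was to show that a lossless conversion conserves the entropies of trees built from a state and its conjugate. The second was to reconstruct a regular state from the mutual informations of chains.

This marks a sharp difference between two ways of building entangled states. With post-selection, GHZ and W, together with single-qubit states, generate all multi-qubit states~\cite{Kissinger}. When conversions must be reversible, a generating set drawn from $\HH$ has to contain a representative of almost every state of $\HH$.

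\subsection{Future Work}

\subsubsection*{Exceptional states}

Theorem~\ref{thm:main} does not describe the equivalences inside the excluded null set, and Examples~\ref{ex:nec} show that non-trivial ones exist. Symmetric states such as GHZ and W are not regular. Theorem~\ref{thm:laws} holds for all states, however, and chains use only a small part of Lemma~\ref{lem:tree}. It is natural to ask whether the entropies obtained from all iterated reflections and flows form a complete invariant.

\subsubsection*{Targets of larger dimension}

The bound on the dimensions of the targets enters in Step 4 of Proposition~\ref{prop:hub}. Without it, other representations of $\mathfrak{gl}(W)$ occur, as they do for $\psi\otimes\psi$. We expect, but have not proved, that the only states reversibly interconvertible with a generic $\psi$ are its tensor powers, up to local isometries.

\subsubsection*{Quantitative bounds}

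The passage to a Zariski closure gives no estimate of how much a conversion must lose. Proposition~\ref{prop:loss} and the lemmas of section~\ref{sec:laws} rest on explicit inequalities, so any particular chain that distinguishes two states should yield a numerical bound on their conversion rate.

\end{document}
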